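\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\II}{\mathcal{I}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}

\title{Rapid Mixing up to Uniqueness via Two Tangent Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Liu and Vigoda (2020) proved that the Glauber dynamics of an antiferromagnetic $2$-spin system that is up-to-$\Delta$ unique with gap $\delta$ mixes in $O(n^{2+72/\delta})$ steps on every $n$-vertex graph of maximum degree $\Delta$. We give a short, self-contained proof of this theorem, with $16$ in place of $72$.

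The known argument rests on two estimates for the tree recursion. One is the contraction theorem of Li, Lu and Yin (2013). The other is a boundedness estimate, proved case by case from an explicit description of the uniqueness region. We derive both from one inequality, obtained by adding the tangent-line bounds of two concave functions at the fixed point of the recursion. This treats all antiferromagnetic parameters at once. The rest of the proof consists of two inductions on the number of vertices.
\end{abstract}

\section{Introduction}

For antiferromagnetic $2$-spin systems, sampling on graphs of maximum degree $\Delta$ turns from easy to hard where the Gibbs measure on regular trees stops being unique. This paper gives a short proof of the easy side for the simplest sampling algorithm.

Let $G=(V,E)$ be a graph on $n$ vertices, and fix $\beta\ge0$ and $\gamma,\lambda>0$. The Gibbs distribution of the $2$-spin system is
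\[
\mu(\sigma)\propto \beta^{m_1(\sigma)}\gamma^{m_0(\sigma)}\lambda^{\sum_v\sigma_v},\qquad \sigma\in\{0,1\}^V,
\]
where $m_s(\sigma)$ counts the edges whose two ends have spin $s$, and $0^0=1$. The system is \emph{antiferromagnetic} if $\beta\gamma<1$. The main examples are the \emph{hardcore model} ($\beta=0$, $\gamma=1$) and the \emph{Ising model} ($\beta=\gamma$). The \emph{Glauber dynamics} is the Markov chain on the support of $\mu$ that picks a uniformly random vertex and redraws its spin from $\mu$, conditioned on all other spins. Its \emph{mixing time} is the number of steps needed to come within total variation distance $1/4$ of $\mu$ from every start.

On the $\Delta$-regular tree, the hardcore model has a unique Gibbs measure up to $\lambda_c(\Delta)=(\Delta-1)^{\Delta-1}/(\Delta-2)^{\Delta}$. The antiferromagnetic Ising model has one for every field when $\beta>\beta_c(\Delta)=(\Delta-2)/\Delta$. For general parameters the relevant condition is \emph{up-to-$\Delta$ uniqueness}, recalled in Section~\ref{sec:prelim}. For constant $\Delta$, efficient counting algorithms in the uniqueness region were found by Weitz~\cite{Wei06} for the hardcore model, by Sinclair, Srivastava and Thurley~\cite{SST14} for the Ising model, and by Li, Lu and Yin~\cite{LLY13} in general. In the non-uniqueness region the problem is hard~\cite{Sly10,SS14,GSV16}.

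Anari, Liu and Oveis Gharan~\cite{ALO20} introduced spectral independence and used it to prove polynomial mixing for the hardcore model below $\lambda_c(\Delta)$. Chen, Liu and Vigoda~\cite{CLV20} improved the exponent and extended the result to all antiferromagnetic systems. We reprove their three mixing theorems. In each of them $\Delta\ge3$ is an integer, $\delta\in(0,1)$, and $G$ is any $n$-vertex graph of maximum degree at most $\Delta$. The implied constants depend only on $\beta,\gamma,\lambda,\delta$, and not on $G$ or $\Delta$.

\begin{thm}[Hardcore model]\label{thm:hardcore}
If $\beta=0$, $\gamma=1$ and $0<\lambda\le(1-\delta)\lambda_c(\Delta)$, then the Glauber dynamics on $G$ mixes in $O(n^{2+32/\delta})$ steps.
\end{thm}

\begin{thm}[Antiferromagnetic Ising model]\label{thm:ising}
If $\beta_c(\Delta)+\delta(1-\beta_c(\Delta))\le\beta=\gamma<1$ and $\lambda>0$, then the Glauber dynamics on $G$ mixes in $O(n^{2+1.5/\delta})$ steps.
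\end{thm}

The main theorem is the following one, which appears in~\cite{CLV20} with exponent $2+72/\delta$.

\begin{thm}[General antiferromagnetic system]\label{thm:main}
Suppose that $0\le\beta\le\gamma$, $\gamma>0$, $\beta\gamma<1$, $\lambda>0$, and that $(\beta,\gamma,\lambda)$ is up-to-$\Delta$ unique with gap $\delta$. Then the Glauber dynamics on $G$ mixes in $O(n^{2+16/\delta})$ steps.
\end{thm}

Our contribution is the proof. Faster mixing is known~\cite{CLV21,CFYZ21,CFYZ22,CE22}, by arguments that start from the spectral independence estimates of~\cite{CLV20}, or variants of them, and add further machinery. More recently, the sharp spectral independence constant was found by Chen and Jiang~\cite{CJ25} for the hardcore model. Chen, Ju, Miao, Yin and Zhang~\cite{CJMYZ26} found it, using control functions, when $\gamma<1$ or $G$ is regular. Those results have better constants than ours, but do not cover irregular graphs with $\gamma>1$. To our knowledge, the earlier proofs of Theorem~\ref{thm:main} in full generality all use both the contraction theorem of~\cite{LLY13} and an explicit description of the uniqueness region. We use neither.

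\subsection{Mixing by the potential method}\label{sec:potential}

Let $\Delta_v$ be the degree of $v$ in $G$, and put $b=\beta\gamma$. Since $m_0(\sigma)=|E|-\sum_v\Delta_v\sigma_v+m_1(\sigma)$,
\begin{equation}\label{eq:normal}
\mu(\sigma)\propto b^{m_1(\sigma)}\prod_{v\in V}\bigl(\lambda\gamma^{-\Delta_v}\bigr)^{\sigma_v}.
\end{equation}
In this standard normalization, a vertex with spin $0$ can be deleted, and a vertex with spin $1$ multiplies the fields of its neighbors by $b$. For $0\le x<\infty$ define
\[
t(x)=\frac{1+bx}{1+x},\qquad
h(x)=\frac{x}{1+x}-\frac{bx}{1+bx}=\frac{(1-b)x}{(1+x)(1+bx)},
\]
and set $t(\infty)=b$ and $h(\infty)=0$. The \emph{tree recursion} is
\[
F_d(x_1,\dots,x_d)=\lambda\gamma^{-d-1}\prod_{i=1}^d t(x_i),\qquad x_1,\dots,x_d\in[0,\infty].
\]
Let $J_d$ be the set of its positive values; in particular $J_0=\{\lambda/\gamma\}$.

\begin{defn}\label{def:potential}
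Let $0<\alpha<1$ and $c>0$. A function $\psi:(0,\infty)\to(0,\infty)$ is an \emph{$(\alpha,c)$-potential} for $\Delta$ and $(\beta,\gamma,\lambda)$ if it has the following two properties.
\begin{enumerate}
\item (Contraction) Whenever $1\le d<\Delta$ and $x=F_d(x_1,\dots,x_d)>0$,
\[
\sum_{i:\,0<x_i<\infty}\frac{\psi(x)}{\psi(x_i)}\,|h(x_i)|\le1-\alpha .
\]
\item (Boundedness) Whenever $0\le d,d'<\Delta$, $x\in J_d$ and $x'\in J_{d'}$,
\[
(d+1)\,\frac{\psi(x)}{\psi(x')}\,|h(x')|\le c .
\]
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:potential}
Let $\beta\ge0$ and $\gamma,\lambda>0$, and suppose that an $(\alpha,c)$-potential exists. Then on every $n$-vertex graph of maximum degree at most $\Delta$, the Glauber dynamics has spectral gap $\Omega(n^{-1-c/\alpha})$ and mixing time $O\bigl((n+|E|)\,n^{1+c/\alpha}\bigr)$. The implied constants depend only on $\beta,\gamma,\lambda$ and on upper bounds for $c/\alpha$ and
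\[
W=\lambda\max\{1,\beta,1/\gamma\}^{\Delta}.
\]
\end{thm}

A potential $\Psi$ in the sense of~\cite[Definition~4]{CLV20} gives one in our sense, with the same $\alpha$ and $c$, through $\psi(x)=\Psi'(\log\gamma x)$. For fixed $\Delta$, Theorem~\ref{thm:potential} therefore also recovers the $O(n^{2+c/\alpha})$ bound of~\cite[Theorem~5]{CLV20}, ferromagnetic systems included.

The difficulty in Theorem~\ref{thm:main} is to show that uniqueness yields a potential. Uniqueness is a condition at a single point, the fixed point of the recursion, whereas Definition~\ref{def:potential} concerns all inputs. Our main observation is that for $b<1$ the quantity
\[
\log h\bigl(F_d(x_1,\dots,x_d)\bigr)+\sum_{i=1}^d h(x_i)
\]
is concave in the variables $\log t(x_i)$, and that the fixed point is a critical point. So the fixed point is a global maximum, and both properties follow in a few lines.

\paragraph{What is borrowed.}
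The overall plan is that of~\cite{ALO20,CLV20}. The potential $\psi=\sqrt h$ is due to Li, Lu and Yin~\cite{LLY13} and was written in this form in~\cite{CLV20}. Their proof of contraction first reduces to equal inputs, which uses in effect the concavity of $h$ in $\log t$, and then maximizes a function of one variable by calculus. Weighting vertices by their degrees, and comparing two degrees with their average, are ideas from~\cite{CLV20}. Section~\ref{sec:influence} uses the telescoping argument of Weitz~\cite{Wei06}; it is remarked in~\cite{CLV20} that this applies to influences, and~\cite{CF24} has a version for couplings. Section~\ref{sec:variance} is the standard variance form of the local-to-global theorem of~\cite{AL20,ALO20}; see~\cite{CE22,CSV23}, and~\cite{CCL03} for an earlier induction of this type. What we believe to be new is Lemma~\ref{lem:tangent}, and the derivation of contraction and boundedness from it in Sections~\ref{sec:contraction} and~\ref{sec:boundedness}.

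\section{Preliminaries}\label{sec:prelim}

\subsubsection*{Mixing time and spectral gap}

For a distribution $\nu$ on $\{0,1\}^U$ and a real function $f$, let
\[
\EE_\nu(f)=\sum_{u\in U}\E_\nu\bigl[\Var_\nu(f\mid\sigma_{U\setminus\{u\}})\bigr].
\]
The transition operator of the Glauber dynamics is the average of the $n$ orthogonal projections $f\mapsto\E_\mu[f\mid\sigma_{V\setminus\{v\}}]$ of $L^2(\mu)$. It is therefore reversible with nonnegative eigenvalues, and its Dirichlet form is $\EE_\mu(f)/n$. If $\Var_\mu f\le K\EE_\mu(f)$ for all $f$, then the spectral gap is at least $1/(nK)$, and the textbook bound~\cite[Theorem~12.4]{LP17} gives
\begin{equation}\label{eq:mix}
T_{\mathrm{mix}}\le\bigl\lceil nK\log(4/\mu_{\min})\bigr\rceil ,
\end{equation}
where $\mu_{\min}$ is the least positive probability under $\mu$. This is the only result we quote.

\subsubsection*{Uniqueness}

Let $b<1$ and $d\ge1$. The decreasing map $f_d(R)=\lambda\bigl(\frac{\beta R+1}{R+\gamma}\bigr)^d$ has one positive fixed point $R_d^*$. Put $\kappa_d=|f_d'(R_d^*)|$. The parameters are \emph{up-to-$\Delta$ unique with gap $\delta$} if $\kappa_d<1-\delta$ for all $1\le d<\Delta$.

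We have $f_d(\gamma x)=\gamma F_d(x,\dots,x)$ and
\begin{equation}\label{eq:dlogt}
\frac{\mathrm d\log t(x)}{\mathrm d\log x}=-h(x).
\end{equation}
Hence $x_d^*=R_d^*/\gamma$ satisfies
\begin{equation}\label{eq:fixed}
x_d^*=F_d(x_d^*,\dots,x_d^*)\qquad\text{and}\qquad\kappa_d=d\,h(x_d^*).
\end{equation}

\subsubsection*{Ratio and influence}

Both inductions run over the following family of distributions. An \emph{instance} $\nu$ consists of a set $U\subseteq V$ and, for each $u\in U$, an integer $k_u$ with $0\le k_u\le|N(u)\setminus U|$, where $N(u)$ is the neighborhood of $u$ in $G$. We identify it with the distribution
\[
\nu(\sigma)=\frac1{Z_\nu}\,b^{m_1(\sigma)}\prod_{u\in U}\bigl(\lambda\gamma^{-\Delta_u}b^{k_u}\bigr)^{\sigma_u},\qquad\sigma\in\{0,1\}^U,
\]
where $m_1$ now counts edges inside $U$. The all-zero configuration shows that $Z_\nu\ge1$. By~\eqref{eq:normal}, $\mu$ is the instance with $U=V$. We call $u$ \emph{open} in $\nu$ if $k_u<|N(u)\setminus U|$.

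For $v\in U$ we define two instances on $U\setminus\{v\}$. In $\nu^{v,0}$ every $k_u$ is unchanged. In $\nu^{v,1}$ we add one to $k_u$ at every neighbor $u$ of $v$. Then $\nu^{v,s}$ is the law of $\nu$ conditioned on $\sigma_v=s$, whenever that event has positive probability. The \emph{ratio} at $v$ is
\begin{equation}\label{eq:ratio}
x_\nu(v)=\frac{\nu(\sigma_v=1)}{\nu(\sigma_v=0)}=\lambda\gamma^{-\Delta_v}b^{k_v}\,\frac{Z_{\nu^{v,1}}}{Z_{\nu^{v,0}}}\in[0,\infty).
\end{equation}
The \emph{influence} of $v$ on $u\ne v$ is
\[
\II_\nu(v\to u)=\nu^{v,1}(\sigma_u=1)-\nu^{v,0}(\sigma_u=1),
\]
and $\II_\nu(v\to v)=1$. Finally, we give each vertex the weight $\rho_u=\max\{\Delta_u,1\}$.

\section{Proof outline for main results}

\subsubsection*{Step 1: Small influences give a spectral gap.}

Conditioning on one vertex at a time yields the following bound.

\begin{lem}\label{lem:variance}
Suppose that, for some $\eta>0$, every instance $\nu$ and every vertex $v$ of $\nu$ satisfy
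\begin{equation}\label{eq:rowsum}
\sum_{u\in U\setminus\{v\}}\rho_u\,|\II_\nu(v\to u)|\le\eta\,\rho_v .
\end{equation}
Then $\Var_\mu f\le(1+W)^{2\eta}e^{\eta+2\eta^2}\,n^{\eta}\,\EE_\mu(f)$ for every $f$.
\end{lem}

\subsubsection*{Step 2: A potential gives small influences.}

Deleting $v$ expresses its influences through those of its neighbors in smaller instances. We can therefore argue by induction in the graph itself, without building a self-avoiding walk tree.

\begin{lem}\label{lem:influence}
If an $(\alpha,c)$-potential exists, then~\eqref{eq:rowsum} holds with $\eta=c/\alpha$.
\end{lem}

\subsubsection*{Step 3: The fixed point is the worst case.}

The next inequality needs no uniqueness assumption. It is an equality at the fixed point.

\begin{lem}[Tangent inequality]\label{lem:tangent}
Let $b<1$ and $d\ge1$. If $x=F_d(x_1,\dots,x_d)>0$, then
\[
d\,h(x)\,\exp\Bigl(\sum_{i=1}^d h(x_i)\Bigr)\le\kappa_d\,e^{\kappa_d}.
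\]
\end{lem}

\subsubsection*{Step 4: Uniqueness gives a potential.}

Both conditions of Definition~\ref{def:potential} are read off from Lemma~\ref{lem:tangent}.

\begin{lem}\label{lem:good}
If $b<1$ and $(\beta,\gamma,\lambda)$ is up-to-$\Delta$ unique with gap $\delta$, then $\psi=\sqrt h$ is an $(\alpha,c)$-potential with $\alpha=\delta/2$ and $c=2(1+e)<7.5$.
\end{lem}

Sections~\ref{sec:variance} and~\ref{sec:influence} carry out Steps 1 and 2. Section~\ref{sec:contraction} proves Lemma~\ref{lem:tangent} and the contraction half of Lemma~\ref{lem:good}, and Section~\ref{sec:boundedness} proves the boundedness half. The theorems are assembled in Section~\ref{sec:main}.

\section{Variance bound from influences}\label{sec:variance}

\begin{proof}[Proof of Lemma~\ref{lem:variance}]
In any instance, the odds of $\sigma_u=1$ given all other spins equal $\lambda\gamma^{-\Delta_u}b^{i}=\lambda\beta^i\gamma^{-(\Delta_u-i)}$ for some $0\le i\le\Delta_u$, and this is at most $W$. So every marginal lies in $[0,p]$, where $p=W/(1+W)$. In particular $|\II_\nu(v\to u)|\le p$ for $u\ne v$.

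Let $K_j$ be the least constant such that $\Var_\nu f\le K_j\EE_\nu(f)$ for all instances $\nu$ on $j$ vertices and all $f$. Clearly $K_1\le1$. Let $\nu$ be an instance on $j+1$ vertices. For each $v$ whose spin is not constant under $\nu$, let $z_v$ be $\sigma_v$ normalized to mean $0$ and variance $1$. Let $\Gamma$ be the Gram matrix of the $z_v$ in $L^2(\nu)$, and let $\II$ be the influence matrix restricted to the same vertices. Since $\Cov(\sigma_v,\sigma_u)=\Var(\sigma_v)\,\II_\nu(v\to u)$, the matrices $\Gamma$ and $\II$ are similar.

The absolute row sums of $\II$ are at most $1+jp$. Those of $\diag(\rho)^{-1}\II\diag(\rho)$ are at most $1+\eta$, by~\eqref{eq:rowsum}. So every eigenvalue of $\Gamma$ is at most $1+\min\{\eta,jp\}$. The operator $\sum_v\langle\cdot,z_v\rangle_\nu z_v$ has the same nonzero eigenvalues as $\Gamma$, and therefore
\[
\sum_{v\in U}\Var_\nu\bigl(\E_\nu[f\mid\sigma_v]\bigr)=\sum_v\langle f-\E_\nu f,z_v\rangle_\nu^2\le\bigl(1+\min\{\eta,jp\}\bigr)\Var_\nu f .
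\]
Now sum the identity $\Var_\nu f=\Var_\nu(\E_\nu[f\mid\sigma_v])+\E_\nu[\Var_\nu(f\mid\sigma_v)]$ over the $j+1$ vertices. Conditioning on $\sigma_v$ gives an instance on $j$ vertices, so
\begin{align*}
\bigl(j-\min\{\eta,jp\}\bigr)\Var_\nu f
&\le\sum_{v\in U}\E_\nu\bigl[\Var_\nu(f\mid\sigma_v)\bigr]\\
&\le K_j\sum_{v\in U}\sum_{u\ne v}\E_\nu\bigl[\Var_\nu(f\mid\sigma_{U\setminus\{u\}})\bigr]=jK_j\,\EE_\nu(f).
\end{align*}
Thus
\[
K_n\le\prod_{j=1}^{n-1}\bigl(1-\min\{\eta/j,\,p\}\bigr)^{-1}.
\]
Each factor with $j\le2\eta$ is at most $1+W$. Each factor with $j>2\eta$ is at most $\exp(\eta/j+\eta^2/j^2)$, because $-\log(1-s)\le s+s^2$ on $[0,1/2]$. The lemma follows from $\sum_{j<n}1/j\le1+\log n$ and $\sum_j1/j^2\le2$.
\end{proof}

\section{Influence bound for graphs}\label{sec:influence}

We first show that ratios and influences in an instance obey the same recursions as on a tree.

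\begin{lem}\label{lem:step}
Let $\nu$ be an instance on $U$, and let $v\in U$ have neighbors $v_1,\dots,v_j$ in $U$. There are instances $\pi_1,\dots,\pi_j$ on $U\setminus\{v\}$, with $v_i$ open in $\pi_i$, such that the ratios $x_i=x_{\pi_i}(v_i)$ satisfy
\begin{equation}\label{eq:infrec}
\II_\nu(v\to u)=-\sum_{i=1}^j h(x_i)\,\II_{\pi_i}(v_i\to u)\qquad\text{for all }u\in U\setminus\{v\}.
\end{equation}
If $v$ is open in $\nu$, then also
\begin{equation}\label{eq:ratiorec}
x_\nu(v)=F_{\Delta_v-1}(x_1,\dots,x_j,\infty,\dots,\infty,0,\dots,0),
\end{equation}
with $k_v$ entries equal to $\infty$.
\end{lem}

\begin{proof}
For $1\le i\le j+1$, obtain $\pi_i$ from $\nu^{v,0}$ by adding one to $k$ at $v_1,\dots,v_{i-1}$. Then $\pi_1=\nu^{v,0}$ and $\pi_{j+1}=\nu^{v,1}$. The vertex $v_i$ is open in $\pi_i$, because it has gained the outside neighbor $v$ while $k_{v_i}$ is unchanged.

Passing from $\pi_i$ to $\pi_{i+1}$ multiplies the field at $v_i$ by $b$. This multiplies the partition function by $t(x_i)$. It changes the probability of $\sigma_{v_i}=1$ from $x_i/(1+x_i)$ to $bx_i/(1+bx_i)$, and it leaves $\pi_i^{v_i,0}$ and $\pi_i^{v_i,1}$ as they are. So for every $u\in U\setminus\{v\}$, including $u=v_i$,
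\[
\pi_{i+1}(\sigma_u=1)-\pi_i(\sigma_u=1)=-h(x_i)\,\II_{\pi_i}(v_i\to u).
\]
Summing over $i$ gives~\eqref{eq:infrec}. Multiplying the ratios of partition functions and using~\eqref{eq:ratio} gives $x_\nu(v)=\lambda\gamma^{-\Delta_v}b^{k_v}\prod_i t(x_i)$. If $v$ is open then $j+k_v\le\Delta_v-1$, and this is~\eqref{eq:ratiorec} because $t(\infty)=b$ and $t(0)=1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:influence}]
If $b=1$, all influences between distinct vertices vanish. Otherwise let
\[
A=\sup\frac{|h(x)|}{\psi(x)},\qquad B=\sup\,(d+1)\psi(x),
\]
both over $0\le d<\Delta$ and $x\in J_d$. These are positive, and Boundedness says that $AB\le c$.

Put $L_\nu(v)=\sum_{u\in U}\rho_u|\II_\nu(v\to u)|$. By~\eqref{eq:infrec} and $h(0)=0$,
\begin{equation}\label{eq:L}
L_\nu(v)-\rho_v\le\sum_{i:\,x_i>0}|h(x_i)|\,L_{\pi_i}(v_i).
\end{equation}
We claim that if $v$ is open in $\nu$ and $x=x_\nu(v)>0$, then $\psi(x)L_\nu(v)\le B/\alpha$. Indeed, $x\in J_{\Delta_v-1}$ by~\eqref{eq:ratiorec}, so $\rho_v\psi(x)\le B$. By~\eqref{eq:L}, induction on $|U|$, and Contraction applied to~\eqref{eq:ratiorec},
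\[
\psi(x)L_\nu(v)\le B+\frac B\alpha\sum_{i:\,x_i>0}\frac{\psi(x)}{\psi(x_i)}|h(x_i)|\le B+\frac B\alpha(1-\alpha)=\frac B\alpha .
\]
The sum is empty when $v$ has no neighbor in $U$, which covers the base case.

Now let $v$ be any vertex of any instance. Each $v_i$ is open in $\pi_i$, so each positive $x_i$ lies in $J_{\Delta_{v_i}-1}$. By the claim, every term on the right of~\eqref{eq:L} is at most $AB/\alpha\le c/\alpha$. There are at most $\rho_v$ terms, which proves~\eqref{eq:rowsum}.
\end{proof}

\section{Verifying the potential: Contraction}\label{sec:contraction}

In this section and the next, $0\le b<1$, so that $0<h(x)<1$ for $0<x<\infty$. We use two functions on $\mathbb R$:
\begin{align*}
\ell(y)&=\log h(e^y)=\log(1-b)+y-\log(1+e^y)-\log(1+be^y),\\
g(s)&=\frac{1+b-e^s-be^{-s}}{1-b}.
\end{align*}
Both are concave, since $\log(1+e^y)$, $\log(1+be^y)$ and $e^{\pm s}$ are convex. From $1-t(x)=\frac{(1-b)x}{1+x}$ and $t(x)-b=\frac{1-b}{1+x}$ we get
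\begin{equation}\label{eq:g}
g(\log t(x))=\frac{(1-t(x))(t(x)-b)}{(1-b)\,t(x)}=h(x)\qquad\text{whenever }t(x)>0 .
\end{equation}
This includes $x=\infty$ when $b>0$, where both sides are $0$.

\begin{proof}[Proof of Lemma~\ref{lem:tangent}]
Write $x^*=x_d^*$ and $\theta=\ell'(\log x^*)$. Differentiate~\eqref{eq:g} with respect to $\log x$ at $x^*$. By~\eqref{eq:dlogt} the result is $-h(x^*)\,g'(\log t(x^*))=h(x^*)\,\theta$. So the two tangent lines have opposite slopes:
\[
\ell'(\log x^*)=\theta,\qquad g'(\log t(x^*))=-\theta .
\]
Since $x>0$, every $t(x_i)$ is positive. Put $s_i=\log t(x_i)-\log t(x^*)$. By~\eqref{eq:fixed}, $\log x-\log x^*=\sum_is_i$. A concave function lies below its tangent, so
\[
\log h(x)\le\log h(x^*)+\theta\sum_{i=1}^d s_i,
\qquad
h(x_i)\le h(x^*)-\theta s_i\quad(1\le i\le d).
\]
When we add these inequalities, the linear terms cancel:
\[
\log h(x)+\sum_{i=1}^d h(x_i)\le\log h(x^*)+d\,h(x^*).
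\]
Exponentiate, multiply by $d$, and recall that $d\,h(x^*)=\kappa_d$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:good}, Contraction]
For $\psi=\sqrt h$, the $i$th term in the Contraction condition is $\sqrt{h(x)h(x_i)}$. Let $H=\sum_ih(x_i)$. By Cauchy--Schwarz, Lemma~\ref{lem:tangent}, and $He^{-H}\le e^{-1}$,
\[
\Bigl(\sum_{i=1}^d\sqrt{h(x)h(x_i)}\Bigr)^2\le d\,h(x)\,H\le\kappa_de^{\kappa_d}He^{-H}\le\kappa_de^{\kappa_d-1}\le1-\delta\le(1-\delta/2)^2 .\qedhere
\]
\end{proof}

\section{Verifying the potential: Boundedness}\label{sec:boundedness}

\begin{proof}[Proof of Lemma~\ref{lem:good}, Boundedness]
Let $M(d)=\sup_{x\in J_d}h(x)$. For $1\le d<\Delta$, Lemma~\ref{lem:tangent} gives $d\,M(d)\le\kappa_de^{\kappa_d}\le e$. Since also $M(d)\le1$,
\begin{equation}\label{eq:M}
(d+1)\,M(d)\le1+e\qquad\text{for all }0\le d<\Delta .
\end{equation}

To compare different degrees, we show that $M$ is log-concave. The function $t$ maps $[0,\infty]$ onto $[b,1]$. Hence $\log J_d=\log(\lambda/\gamma)+dI$, where $I$ is the interval $\{\log(\tau/\gamma):b\le\tau\le1,\ \tau>0\}$. Thus $\log M(d)$ is the value at $s=d$ of
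\[
s\longmapsto\sup\{\ell(y):y\in\log(\lambda/\gamma)+sI\},\qquad s\ge0 .
\]
This function is concave, because $\ell$ is concave and the pairs $(s,y)$ with $s\ge0$ and $y\in\log(\lambda/\gamma)+sI$ form a convex set.

Given $0\le d,d'<\Delta$, let $j=\lfloor(d+d')/2\rfloor$ and $j'=\lceil(d+d')/2\rceil$. These integers lie between $d$ and $d'$, have the same sum as $d$ and $d'$, and satisfy $j'+1\ge j+1\ge(d+1)/2$. For $x\in J_d$ and $x'\in J_{d'}$, log-concavity and~\eqref{eq:M} give
\[
\frac{\psi(x)}{\psi(x')}\,h(x')=\sqrt{h(x)h(x')}\le\sqrt{M(d)M(d')}\le\sqrt{M(j)M(j')}\le\frac{2(1+e)}{d+1}.\qedhere
\]
\end{proof}

\section{Proof of main results}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:potential}]
Lemmas~\ref{lem:influence} and~\ref{lem:variance} give $\Var_\mu f\le K\EE_\mu(f)$ with $K=O(n^{c/\alpha})$. There are at most $2^n$ configurations, and each positive weight is a product of at most $n+|E|$ factors from $\{\beta,\gamma,\lambda\}\setminus\{0\}$. So $\log(1/\mu_{\min})=O(n+|E|)$, and~\eqref{eq:mix} finishes the proof.
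\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:good} provides a potential with $c/\alpha\le15/\delta$. Since $n+|E|\le n^2$, Theorem~\ref{thm:potential} bounds the mixing time by $O(n^{3+15/\delta})$, which is $O(n^{2+16/\delta})$.

It remains to bound $W$ independently of $\Delta$. We have $\beta<1$, so $W=\lambda$ if $\gamma\ge1$. If $\gamma<1$, then $b\le\gamma\le1$, so $0\in I$ and $\lambda/\gamma\in J_{\Delta-1}$. Now~\eqref{eq:M} gives $\Delta\le(1+e)/h(\lambda/\gamma)$, and $W$ is again bounded in terms of $\beta,\gamma,\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hardcore}]
We first check the known fact~\cite{ALO20} that the parameters are up-to-$\Delta$ unique with gap $\delta/4$. Let $1\le d<\Delta$ and $q=h(x_d^*)=\kappa_d/d$. The fixed point equation reads $\lambda=q/(1-q)^{d+1}$, and the right side increases with $q$. Put $\kappa=1-\delta/4$. It suffices to show that at $q=\kappa/d$ the right side exceeds $(1-\delta)\lambda_c(\Delta)$. For $d=1$ it exceeds $12$, while $\lambda_c(\Delta)\le4$. For $d\ge2$, by Bernoulli's inequality, its ratio to $\lambda_c(d+1)$ is
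\[
\kappa\Bigl(1-\frac{1-\kappa}{d-\kappa}\Bigr)^{d+1}\ge\kappa\bigl(1-3(1-\kappa)\bigr)>1-\delta,
\]
and $\lambda_c(d+1)\ge\lambda_c(\Delta)$.

By Lemma~\ref{lem:good}, $\sqrt h$ satisfies Contraction with $\alpha=\delta/8$. Here $M(d)=h(\lambda)$ for every $d$, so~\eqref{eq:M} with $d=\Delta-1$ gives Boundedness with $c=1+e$. Thus $c/\alpha<30/\delta$ and $W=\lambda$. Theorem~\ref{thm:potential} gives mixing time $O(n^{3+30/\delta})$, which is within the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ising}]
Here $b=\beta^2$ and $(1+x)(1+bx)\ge(1+\beta)^2x$. Since $\beta\ge(\Delta-2+2\delta)/\Delta$,
\[
0\le h(x)\le\frac{1-\beta}{1+\beta}\le\frac{1-\delta}{\Delta-1}.
\]
So $\psi\equiv1$ is a potential with $\alpha=\delta$ and $c=1.5(1-\delta)$. Also $W=\lambda\beta^{-\Delta}\le27\lambda$. Theorem~\ref{thm:potential} gives mixing time $O(n^{3+1.5(1-\delta)/\delta})=O(n^{1.5+1.5/\delta})$, which is within the stated bound.
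\end{proof}

\end{document}
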